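\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\bf On Stationary Measures and Phase Separation for the Weakly Asymmetric Light--Heavy Model without Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
The light--heavy model of Lahiri and Ramaswamy describes two kinds of particles on a fluctuating surface. Its ordered stationary state is known exactly only under detailed balance, although phase separation is expected to persist without it. We study this problem for asymmetries of order $1/N$, where $N$ is the number of sites. At half filling we find the exact critical coupling, for all relative strengths with which the two kinds of particles push the surface. When these pushes balance on average, the dynamics has two temperatures and is in general irreversible. In that case we prove that the stationary measure is exponentially concentrated on the flat profile and on profiles with a single valley, and at half filling we identify its limit for every coupling. For every filling and large couplings we prove that, up to an arbitrarily small fraction of the sites, the configuration consists of one valley of heavy particles and one hill of light particles. This holds on an open set of parameters. The corresponding conjecture for asymmetries independent of $N$ is not settled here.

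\noindent\textbf{AMS Subject Classification}: Primary 60K35, 82C22; Secondary 82C26, 60F10, 35K55.

\noindent\textbf{Keywords}: light--heavy model; stationary measure; phase separation; hydrostatic limit; irreversible dynamics; Liapunov function.

\section{Introduction}

We are concerned with the stationary measure of the following Markov chain on the ring $\mathbb Z/N\mathbb Z$, where $N$ is even. Site $i$ carries a heavy particle ($\sigma_i=1$) or a light one ($\sigma_i=-1$). The bond $(i,i+1)$ carries the slope $\tau_i=\pm1$ of a closed surface, so that $\sum_i\tau_i=0$. The transitions are
\begin{equation}\label{model}
\begin{array}{ll}
\sigma_i\leftrightarrow\sigma_{i+1}&\text{at rate}\quad N^2D\Big[1+\dfrac{a}{N}\,\tau_i\,\dfrac{\sigma_{i+1}-\sigma_i}{2}\Big],\\[3mm]
\tau_{i-1}\leftrightarrow\tau_{i}&\text{at rate}\quad N^2E\Big[1+\dfrac{b}{N}\,(\sigma_i-c)\,\dfrac{\tau_{i-1}-\tau_i}{2}\Big].
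\end{array}
\end{equation}
Here $D,E,a>0$, $b\ne0$ and $c\in\R$. Heavy particles prefer to move downhill. They push the surface down with strength $b(1-c)$, while light particles push it up with strength $b(1+c)$. The filling $m=N^{-1}\sum_i\sigma_i$ is conserved, and $m=0$ is called half filling. We call the model \emph{balanced} if $c=m$, that is, if the total push vanishes.

Lahiri and Ramaswamy \cite{LR} introduced this model, with asymmetries independent of $N$, to describe sedimenting crystals. Lahiri, Barma and Ramaswamy \cite{LBR} found that it satisfies detailed balance when $c=m=0$ and $a=b$. From the resulting Gibbs measure they deduced \emph{strong phase separation}: the surface forms one valley, filled by the heavy particles, and one hill, covered by the light ones. They argued on kinetic grounds that this survives away from detailed balance. Chakraborty et al.\ \cite{CPCB,CCB} described the phase diagram for general pushes and fillings. In \cite{CCB} they also rescaled the asymmetries by $1/N$, as in (\ref{model}), and computed a critical point by a mean field argument. Prakash, Barma and Ramola \cite{PBR} derived the fluctuating hydrodynamics of the scaled model. The closest mathematical results concern the ABC model of Evans et al.\ \cite{EKKM}, whose scaled version is due to Clincy, Derrida and Evans \cite{CDE}. Its reversible case was analyzed by Ayyer et al.\ \cite{Ayyer} and by Bertini, Cancrini and Posta \cite{BCP}. We know of no rigorous description of the ordered phase of (\ref{model}) without detailed balance.

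There are two difficulties. The stationary measure is unknown when $a\neq b$. Moreover, the hydrodynamic equation has many stationary solutions when $ab$ is large, so the hydrodynamic limit alone does not determine the stationary state. Freidlin and Wentzell \cite{FW} treated selection problems of this kind for diffusions, and Farf\'an, Landim and Tsunoda \cite{FLT} did so for a reaction--diffusion particle system. Xu, Chen and Jiang \cite{XCJ} showed for stochastic ordinary differential equations that a point which can be led into an attractor at arbitrarily small cost carries exponentially small stationary mass.

We shall show that the hydrodynamic equation of the balanced model is a gradient flow for all $a,b>0$, although the chain is irreversible for $a\ne b$. We classify the critical points and prove that those with more than one valley are saddles. We then remove the saddles by the comparison of stationary fluxes in \cite{XCJ}, which we adapt to the particle system. This gives the complete phase diagram at $c=m=0$ and phase separation at large coupling for every filling. A second Liapunov function gives the critical point at half filling for every $c$.

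Our results fall short of the full conjecture in two respects. They concern asymmetries of order $1/N$, or slowly diverging multiples of $1/N$, and not fixed asymmetries. Also, they do not describe the strongly coupled phase when $c$ is far from $m$.

Section 2 collects the tools, and Sections 3 and 4 state and prove the main results. Section 5 gives some consequences. The Appendix proves the two hydrodynamic statements of Section 2.

\section{Preliminaries and Notations}

The constants $D$ and $E$ are fixed throughout. We let $N$ run through an increasing sequence of even integers, and we allow the parameters and the filling to depend on $N$, with
\begin{equation}\label{seq}
(a_N,b_N,c_N,m_N)\longrightarrow(a,b,c,m),\qquad a>0,\quad b\neq0,\quad |m|<1.
\end{equation}
For large $N$ all rates are positive. The chain $\eta_t=(\sigma(t),\tau(t))$ is then irreducible on the configurations with filling $m_N$ and $\sum_i\tau_i=0$. We denote its stationary measure on this set by $\pi_N$.

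Let $\T=\R/\mathbb Z$ and
\[
X=\{w=(u,v)\in L^2(\T;\R^2):|u|\le1,\ |v|\le1\},\qquad X_m=\Big\{w\in X:\int u=m,\ \int v=0\Big\}.
\]
We give $X$ the weak topology, in which it is compact and metrizable. The \emph{profile} $w(\eta)\in X$ of a configuration $\eta$ equals $(\sigma_i,\tau_i)$ on $[i/N,(i+1)/N)$. The \emph{flat profile} is the constant $(m,0)$. We write $\chi(z)=1-z^2$.

A \emph{field} is a function $G=(G_1,G_2)$ of $(t,x)$ which is smooth on $[0,1]\times\T$ and zero for $t>1$. Let $\PP^G_\eta$ be the law of the chain started from $\eta$ in which $a\tau_i$ is replaced by $a\tau_i+G_1(t,i/N)$ and $b(\sigma_i-c)$ by $b(\sigma_i-c)-G_2(t,i/N)$. Its hydrodynamic equation is
\begin{equation}\label{pde}
\begin{aligned}
\partial_tu&=D\,\partial_x\big[u_x+(av+G_1)\chi(u)\big],\\
\partial_tv&=E\,\partial_x\big[v_x-(b(u-c)-G_2)\chi(v)\big].
\end{aligned}
\end{equation}
A solution is a continuous path in $X$ which satisfies (\ref{pde}) after integration in time and against trigonometric polynomials in $x$. We omit the superscript $G$ when $G=0$.

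\begin{lemma}\label{flow}
For each $y\in X$, equation {\rm(\ref{pde})} has a unique solution $S^G_ty$ with initial value $y$. It conserves $\int u$ and $\int v$, and it has the following properties.

{\rm(i)} For $t>0$, the map $(y,a,b,c)\mapsto S_t^Gy$ is continuous from $X\times\R^3$ to $L^2$.

{\rm(ii)} For $t\le1$, $\|S_ty-S_t\tilde y\|_2\le C\|y-\tilde y\|_2$, where $C$ is locally uniform in $(a,b,c)$. Moreover, $S_ty\to y$ in $L^2$ as $t\to0$.

{\rm(iii)} If $y\in X_m$, then $S_ty$ is smooth in $(t,x)$ for $t>0$, and its components take values in $(-1,1)$.
\end{lemma}

\begin{prp}\label{hydro}
Let $G$ be a field and $T>0$. Let $B\subset X$ be compact and let $O\supset S_T^G(B)$ be open. There is $\kappa>0$ such that, for all large $N$,
\[
\PP^G_\eta\big(w(\eta_T)\notin O\big)\le e^{-\kappa N}\qquad\text{whenever } w(\eta)\in B.
\]
\end{prp}

Both statements are proved in the Appendix. We next bound the cost of a field.

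\begin{lemma}\label{cost}
Let $G$ be a field. For large $N$, every $\eta$ and every event $\Gamma$ on a finite time interval,
\[
\PP_\eta(\Gamma)\ge \PP^G_\eta(\Gamma)^2\exp\{-8(D+E)\|G\|_\infty^2N\}.
\]
\end{lemma}
\begin{proof}
Suppose that each jump rate $r$ of a finite chain is changed to $r(1+\theta)$, and let $Z$ be the density of the new law with respect to the old one. Then $Z^2=\tilde Z\exp\int\sum r\theta^2\,dt$, where $\tilde Z$ is the density corresponding to the rates $r(1+\theta)^2$. Hence
\begin{equation}\label{second}
\EE Z^2\le\exp\Big\{\int\sup\sum r\theta^2\,dt\Big\},
\end{equation}
where the supremum is over configurations. In our case $\sum r\le2(D+E)N^3$ and $|\theta|\le2\|G\|_\infty/N$, and $\theta=0$ for $t>1$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{lemma}\label{steer}
Let $w=(u,v)\in X_m$ be a fixed point of $(S_t)$, and let $\xi,\zeta\in C^\infty(\T)$. For small $\varepsilon$ there is a field $G$ with $\|G\|_\infty=O(\varepsilon)$ and $S_1^Gw=w+\varepsilon(\xi',\zeta')$.
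\end{lemma}
\begin{proof}
By Lemma \ref{flow}, $w$ is smooth, $|u|,|v|<1$, and the two brackets in (\ref{pde}) are constants $J_1,J_2$. Put $(\tilde u,\tilde v)=w+\varepsilon t(\xi',\zeta')$, and for $t\le1$ set
\[
G_1=\frac{J_1+\varepsilon\xi/D-\tilde u_x}{\chi(\tilde u)}-a\tilde v,\qquad
G_2=\frac{J_2+\varepsilon\zeta/E-\tilde v_x}{\chi(\tilde v)}+b(\tilde u-c).
\]
Then $(\tilde u,\tilde v)$ solves (\ref{pde}) on $[0,1]$. The field depends smoothly on $\varepsilon$ and vanishes for $\varepsilon=0$.
\end{proof}

\begin{dfn}
A point $y\in X$ is \emph{negligible} if it has a neighborhood $O$ such that
\[
\limsup_{N\to\infty}N^{-1}\log\pi_N\big(w(\eta)\in O\big)<0.
\]
We denote by $\Sigma$ the set of points which are not negligible.
\end{dfn}

The set $\Sigma$ is a compact subset of $X_m$. By compactness of $X$, for every open $U\supset\Sigma$ there is $\kappa>0$ such that
\begin{equation}\label{conc}
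\pi_N\big(w(\eta)\notin U\big)\le e^{-\kappa N}\qquad\text{for all large }N.
\end{equation}
In particular $\Sigma$ is nonempty, and it supports every limit of the laws of $w(\eta)$ under $\pi_N$.

\begin{prp}\label{back}
We have $\Sigma\subset S_1(\Sigma)$.
\end{prp}
\begin{proof}
Let $y\notin S_1(\Sigma)$. Choose compact neighborhoods $B'$ of $y$ and $B$ of $\Sigma$ with $S_1(B)\cap B'=\emptyset$. Stationarity and Proposition \ref{hydro} give
\[
\pi_N(w(\eta)\in B')\le\pi_N(w(\eta)\notin B)+e^{-\kappa N}.
\]
Hence $y$ is negligible by (\ref{conc}).
\end{proof}

\section{Main Results}

The first three theorems hold for every sequence (\ref{seq}) with the stated limit. We begin with the disordered phase and its boundary.

\begin{theorem}\label{disorder}
If $ab\le4\pi^2$, then for all $c$ and $m$ the set $\Sigma$ consists of the flat profile.
\end{theorem}

\begin{theorem}\label{critical}
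Let $m=0$ and $c\in\R$, and let $a_*,b_*>0$ satisfy $a_*b_*=4\pi^2$. If $(a,b)$ is close enough to $(a_*,b_*)$ and $ab>4\pi^2$, then the flat profile is negligible.
\end{theorem}

To describe the ordered phase, consider for $a,b>0$ the planar system
\begin{equation}\label{ode}
p'=-a\tanh q,\qquad q'=b(\tanh p-m).
\end{equation}
A \emph{$k$-wave} is a profile $(\tanh p,\tanh q)$, where $(p,q)$ is a nonconstant solution of (\ref{ode}) with minimal period $1/k$ and $k\ge1$ is an integer. Integration of (\ref{ode}) shows that waves belong to $X_m$. The surface of a $k$-wave has $k$ valleys.

\begin{theorem}\label{balanced}
Let $a,b>0$ and $c=m$.

{\rm(i)} Every point of $\Sigma$ is a $1$-wave or the flat profile. The flat profile is negligible if $ab(1-m^2)>4\pi^2$.

{\rm(ii)} If $m=0$ and $ab>4\pi^2$, then there is exactly one $1$-wave $w_*$ up to rotation. The law of $w(\eta)$ under $\pi_N$ converges to the law of $w_*(\cdot-z)$, where $z$ is uniform on $\T$.
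\end{theorem}

The fully separated profile $w^\infty=(u^\infty,v^\infty)$ is defined on $(-\frac12,\frac12)$ by
\[
u^\infty(x)=\operatorname{sgn}\Big(\frac{1+m}4-|x|\Big),\qquad v^\infty(x)=\operatorname{sgn}x.
\]
For $w=(u,v)\in X$ put
\[
\Delta(w)=\min_{z\in\T}\int_\T\Big(|u(x)-u^\infty(x-z)|+|v(x)-v^\infty(x-z)|\Big)dx.
\]
Thus $\Delta(w(\eta))/2$ is, up to $O(1/N)$, the number of misplaced particles and slopes per site.

\begin{theorem}\label{strong}
Let $|m|<1$ and $\delta>0$. There is $\beta_0$ such that, for all $a,b\ge\beta_0$, there exist $\gamma,\kappa>0$ and $N_0$ with the following property. If $N\ge N_0$ and the parameters and filling $(a_N,b_N,c_N,m_N)$ lie within distance $\gamma$ of $(a,b,m,m)$, then
\[
\pi_N\big(\Delta(w(\eta))\ge\delta\big)\le e^{-\kappa N}.
\]
\end{theorem}

Theorems \ref{disorder}--\ref{strong} are proved in Section 4.

Theorems \ref{disorder} and \ref{balanced}(ii) determine the limit of the stationary profile for all $a,b>0$ when $c=m=0$. Only the line $a=b$ was accessible through the Gibbs measure of \cite{LBR}. In Theorem \ref{strong} the ratio $a/b$ is arbitrary, and exact balance is not required.

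\section{The Proofs of the Main Results}

We first prove three lemmas. The first one adapts to our setting the comparison of fluxes in \cite[Section 4]{XCJ}. It needs no large deviation principle.

\begin{lemma}\label{key}
Let $A\subset X$ be open with $S_1(\overline A\cap X_m)\subset A$, and let $y\in X_m\setminus\overline A$. Suppose that for every $\varepsilon>0$ there are a field $G$ and an integer $n\geq1$ with $\|G\|_\infty\le\varepsilon$ and $S_n^Gy\in A$. Then $y$ is negligible.
\end{lemma}
\begin{proof}
Choose a compact neighborhood $B_0$ of $\overline A\cap X_m$ with $S_1(B_0)\subset A$. Since $m_N\to m$, for large $N$ every configuration in the support of $\pi_N$ with profile in $A$ has its profile in $B_0$. By Proposition \ref{hydro} and stationarity, there is $\kappa>0$ such that, for large $N$,
\[
\PP_{\pi_N}\big(w(\eta_j)\in A,\ w(\eta_{j+1})\notin A\big)\le e^{-\kappa N},\qquad j=0,1,\dots.
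\]

Now choose $G$ and $n$ as in the hypothesis with $8(D+E)\|G\|_\infty^2\le\kappa/2$. Let $B$ be a compact neighborhood of $y$ which is disjoint from $\overline A$ and satisfies $S_n^G(B)\subset A$. Proposition \ref{hydro} and Lemma \ref{cost} show that, for large $N$,
\[
\PP_\eta\big(w(\eta_n)\in A\big)\ge\tfrac14e^{-\kappa N/2}\qquad\text{whenever }w(\eta)\in B.
\]
By stationarity, the probabilities of entering $A$ and of leaving $A$ between times $0$ and $n$ are equal. Therefore
\begin{align*}
\tfrac14e^{-\kappa N/2}\,\pi_N\big(w(\eta)\in B\big)&\le\PP_{\pi_N}\big(w(\eta_0)\notin A,\ w(\eta_n)\in A\big)\\
&=\PP_{\pi_N}\big(w(\eta_0)\in A,\ w(\eta_n)\notin A\big)\le ne^{-\kappa N}.
\end{align*}
This proves that $y$ is negligible.
\end{proof}

Let
\[
s(z)=\tfrac12(1+z)\log(1+z)+\tfrac12(1-z)\log(1-z),\qquad |z|\le1,
\]
so that $s'=\operatorname{artanh}$ and $s''=1/\chi$. For $w=(u,v)\in X$, let $h$ be the primitive of $v-\int v$ with mean zero. For $a,b>0$ define
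\begin{equation}\label{Phi}
\Phi(w)=\int_\T\Big(\frac{s(u)}a+\frac{s(v)}b+uh\Big)dx.
\end{equation}
The two entropies are weighted by different temperatures, $1/a$ and $1/b$. The functional $\Phi$ is continuous on $X$ for the $L^2$ norm. We call the waves and the flat profile \emph{critical profiles}, and their values under $\Phi$ \emph{critical values}.

The change of variables in the next proof is of the kind used by Waldvogel \cite{Wald} and Schaaf \cite{Schaaf} for period functions.

\begin{lemma}\label{waves}
Let $a,b>0$ and $|m|<1$.

{\rm(i)} Up to rotation there are finitely many critical profiles.

{\rm(ii)} If $m=0$, a $k$-wave exists if and only if $ab>4\pi^2k^2$, and it is then unique up to rotation.

{\rm(iii)} For fixed $m$, $\Delta(w)\to0$ uniformly over all $1$-waves $w$ as $\min(a,b)\to\infty$.
\end{lemma}
\begin{proof}
Put $p_0=\operatorname{artanh}m$ and
\[
V_m(p)=\log\cosh p-mp-(\log\cosh p_0-mp_0).
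\]
This function is strictly convex, with minimum $0$ at $p_0$. System (\ref{ode}) conserves $K=bV_m(p)+aV_0(q)$.

The map $p\mapsto r=\operatorname{sgn}(p-p_0)\sqrt{2V_m(p)}$ is an analytic diffeomorphism of $\R$. Its derivative, regarded as a function of $r$, is $\omega_m(r)=V_m'(p)/r>0$. Since $V_m'$ has finite nonzero limits at $\pm\infty$, there is $C=C(m)$ such that
\begin{equation}\label{omega}
C^{-1}(1+|r|)\le1/\omega_m(r)\le C(1+|r|).
\end{equation}
Let $r_1$ be this variable for $p$, and let $r_2$ be the analogous variable for $q$, defined with $V_0$. Then
\[
r_1'=-a\,\omega_m(r_1)\omega_0(r_2)\,r_2,\qquad r_2'=b\,\omega_m(r_1)\omega_0(r_2)\,r_1.
\]
Write $\sqrt b\,r_1=\rho\cos\vartheta$ and $\sqrt a\,r_2=\rho\sin\vartheta$. Then $\rho^2=2K$ is constant and $\vartheta'=\sqrt{ab}\,\omega_m(r_1)\omega_0(r_2)$. So each $\rho>0$ corresponds to one periodic orbit, whose minimal period is
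\begin{equation}\label{period}
\mathcal T(\rho)=\frac1{\sqrt{ab}}\int_0^{2\pi}\frac{d\vartheta}{\omega_m(\rho\cos\vartheta/\sqrt b)\,\omega_0(\rho\sin\vartheta/\sqrt a)}.
\end{equation}

(i) The right side of (\ref{period}) is analytic in $\rho\in\R$. By (\ref{omega}) it is bounded below by a positive constant and tends to infinity with $|\rho|$. Thus $\mathcal T(\rho)=1/k$ holds for only finitely many pairs $(\rho,k)$.

(ii) For $m=0$ we have $\tanh^2p=1-e^{-r^2}$, and hence
\begin{equation}\label{omega0}
\omega_0(r)^2=(1-e^{-r^2})/r^2.
\end{equation}
This equals $1$ at $r=0$ and decreases strictly in $|r|$. Therefore $\mathcal T$ increases strictly on $[0,\infty)$ from $2\pi/\sqrt{ab}$ to infinity.

(iii) If $\mathcal T(\rho)=1$, then (\ref{omega}) and (\ref{period}) give $ab\le C'(\sqrt a+\rho)(\sqrt b+\rho)$ with $C'=C'(m)$. Consequently $K\ge\kappa ab$ for some $\kappa=\kappa(m)>0$ once $\min(a,b)$ is large.

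Fix $R>0$ and take $\min(a,b)$ large. At points where $|p-p_0|\le R$ we have $V_0(q)\ge\kappa b/2$, so that $|p'|\ge a/2$. A period consists of two arcs on which $p$ is monotone. Hence the set $\{|p-p_0|\le R\}$ has measure at most $8R/a$. In the same way, $|q'|\ge b(1-|m|)/2$ where $|q|\le R$, and this set has measure at most $8R/(b(1-|m|))$. As $R$ is arbitrary,
\[
\|u-\operatorname{sgn}(p-p_0)\|_1+\|v-\operatorname{sgn}q\|_1\longrightarrow0.
\]

Rotate the wave so that $p$ is maximal at $0$, where $q=0$. System (\ref{ode}) is invariant under $(x,p,q)\mapsto(-x,p,-q)$, so $p$ is even and $q$ is odd. On $(0,\frac12)$ we have $q>0$, and $p$ decreases. Thus $\operatorname{sgn}q=v^\infty$, and $\{p>p_0\}$ is an interval $(-l,l)$. Finally, $\int u=m$ forces $4l-1\to m$.
\end{proof}

The next lemma provides the gradient structure and the unstable directions. Part (iii) is an analogue of the instability of nonmonotone phase profiles in \cite{CGS}.

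\begin{lemma}\label{gradient}
Let $a,b>0$ and $c=m$, and put $\Psi=\Phi\circ S_1$. Then $\Psi$ is continuous on $X$, and the following hold.

{\rm(i)} For $y\in X_m$, $\Phi(S_ty)$ is nonincreasing in $t\geq0$. If $\Psi(S_1y)=\Psi(y)$, then $S_1y$ is a critical profile. Critical profiles are fixed points of $(S_t)$.

{\rm(ii)} For $y\in X_m$, $\Psi(S_ny)$ converges to a critical value as $n\to\infty$.

{\rm(iii)} Let $w$ be a $k$-wave with $k\ge2$, or the flat profile with $ab(1-m^2)>4\pi^2$. There are $\xi,\zeta\in C^\infty(\T)$ such that $\Phi(w+\varepsilon(\xi',\zeta'))<\Phi(w)$ for all small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Continuity follows from Lemma \ref{flow}(i).

(i) For $t>0$ put $p=\operatorname{artanh}u$ and $q=\operatorname{artanh}v$. Equation (\ref{pde}) reads
\[
\partial_tu=D\,\partial_x\big[\chi(u)(p_x+av)\big],\qquad\partial_tv=E\,\partial_x\big[\chi(v)(q_x-b(u-m))\big].
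\]
Thus $\partial_th$ equals $E\chi(v)(q_x-b(u-m))$ up to a function of $t$ alone. Since $\int uh=\int(u-m)h$, integration by parts gives
\[
\frac{d}{dt}\Phi=-\frac Da\int\chi(u)(p_x+av)^2-\frac Eb\int\chi(v)\big(q_x-b(u-m)\big)^2.
\]
The right side vanishes exactly when $(p,q)$ solves (\ref{ode}), and such profiles are stationary. Monotonicity up to $t=0$ follows from Lemma \ref{flow}(ii).

(ii) Let $z$ be a limit point of $S_ny$. Then $\Psi(S_1z)=\Psi(z)=\lim\Psi(S_ny)$. By (i), this number is a critical value.

(iii) At a critical profile the first variation of $\Phi$ vanishes by (\ref{ode}). Hence
\[
\Phi(w+\varepsilon(\xi',\zeta'))=\Phi(w)+\tfrac12\varepsilon^2Q(\xi,\zeta)+O(\varepsilon^3),
\]
where
\[
Q(\xi,\zeta)=\int\Big(\frac{\xi'^2}{a\chi(u)}+\frac{\zeta'^2}{b\chi(v)}+2\xi'\zeta\Big)
=\int\xi'\Big(\frac{\xi'}{a\chi(u)}+\zeta\Big)+\int\zeta'\Big(\frac{\zeta'}{b\chi(v)}-\xi\Big).
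\]
By density it suffices to find $\xi,\zeta\in H^1(\T)$ with $Q<0$.

Case 1. $w$ is flat. For $\xi=\sqrt{a(1-m^2)}\cos2\pi x$ and $\zeta=\sqrt b\sin2\pi x$ we get $Q=4\pi^2-2\pi\sqrt{ab(1-m^2)}<0$.

Case 2. $w$ is a $k$-wave with $k\ge2$. Let $(\xi,\zeta)=w-w(0)$ on $[0,1/k]$, and let $(\xi,\zeta)=0$ on $[1/k,1]$. This pair belongs to $H^1(\T)$. By (\ref{ode}), on $(0,1/k)$ we have
\begin{equation}\label{EL}
\frac{\xi'}{a\chi(u)}+\zeta=-v(0),\qquad\frac{\zeta'}{b\chi(v)}-\xi=u(0)-m.
\end{equation}
Since $\xi'$ and $\zeta'$ have integral zero over $(0,1/k)$, it follows that $Q(\xi,\zeta)=0$. Suppose that $Q$ were nonnegative. Then $(\xi,\zeta)$ would minimize $Q$, so the left sides in (\ref{EL}) would be constant almost everywhere on $\T$. They vanish on $(1/k,1)$, and therefore $w(0)=(m,0)$. This is impossible, because a nonconstant solution of (\ref{ode}) does not pass through the equilibrium.
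\end{proof}

\noindent{\bf Proof of Theorem \ref{disorder}}. Define
\[
L(w)=\int_\T\Big(\frac{|b|}D\,s(u)+\frac aE\,s(v)\Big)dx.
\]
Along a solution in $X_m$, for $t>0$ and any value of $c$,
\[
\frac{dL}{dt}=-|b|\int\frac{u_x^2}{\chi(u)}-a\int\frac{v_x^2}{\chi(v)}-a(|b|+b)\int u_xv.
\]
The last term vanishes if $b<0$. If $b>0$, the inequality $\|v\|_2\le\|v_x\|_2/(2\pi)$ gives
\begin{equation}\label{wirt}
2ab\Big|\int u_xv\Big|\le\frac{\sqrt{ab}}{2\pi}\big(b\|u_x\|_2^2+a\|v_x\|_2^2\big).
\end{equation}
So, whenever $ab\le4\pi^2$,
\[
\frac{dL}{dt}\le-|b|\int\frac{u^2u_x^2}{\chi(u)}-a\int\frac{v^2v_x^2}{\chi(v)}.
\]
The right side vanishes only at the flat profile.

The sets $S_n(X_m)$, $n\ge1$, are decreasing and compact in $L^2$. Their intersection $\mathcal A$ satisfies $S_1(\mathcal A)=\mathcal A$. Let $y$ maximize $L$ on $\mathcal A$, and write $y=S_1z$ with $z\in\mathcal A$. Then $L$ is constant along the orbit from $z$ to $y$, so $y$ is flat. By strict convexity, the flat profile is the unique minimizer of $L$ on $X_m$. Hence $\mathcal A$ consists of the flat profile, and
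\begin{equation}\label{shrink}
\sup_{y\in X_m}\|S_ny-(m,0)\|_2\longrightarrow0\qquad(n\to\infty).
\end{equation}
Proposition \ref{back} gives $\Sigma\subset\mathcal A$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{critical}}. Here the flat profile is $0$, and it is a fixed point for every $c$. We take $(a,b)$ near $(a_*,b_*)$ with $4\pi^2<ab\le9\pi^2$, and we use the Hilbert norm
\[
\|w\|^2=\int\Big(\frac bDu^2+\frac aEv^2\Big).
\]
The linearization of (\ref{pde}) at $0$ is
\[
\mathcal L(u,v)=\big(D(u_{xx}+av_x),\ E(v_{xx}-bu_x)\big).
\]
It is self-adjoint, and $\langle\mathcal Lw,w\rangle=-b\|u_x\|_2^2-a\|v_x\|_2^2-2ab\int u_xv$.

On the Fourier modes $\pm1$, $\mathcal L$ acts by $2\times2$ matrices with trace $-4\pi^2(D+E)$ and determinant $4\pi^2DE(4\pi^2-ab)<0$. They have one positive eigenvalue, and the other eigenvalue is below the trace. On the modes $|k|\ge2$, inequality (\ref{wirt}) holds with $4\pi$ in place of $2\pi$. This gives $\langle\mathcal Lw,w\rangle\le-4\pi^2\min(D,E)\|w\|^2$ there.

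Let $P$ be the orthogonal projection onto the eigenspace of the positive eigenvalue, and let $\Lambda=e^{\mathcal L}$. For $w$ with mean zero,
\[
\Lambda Pw=\lambda Pw,\qquad\|\Lambda(w-Pw)\|\le\mu\|w-Pw\|,
\]
where $\lambda>1$ and $\mu=e^{-4\pi^2\min(D,E)}<1$.

We claim that, with $C$ uniform near $(a_*,b_*)$,
\begin{equation}\label{quad}
\|S_1y-\Lambda y\|\le C\|y\|^2,\qquad y\in X_0.
\end{equation}
Indeed, the nonlinear terms inside the brackets of (\ref{pde}) are $-avu^2$ and $b(u-c)v^2$. Along the solution their $L^1$ norms are $O(\|y\|^2)$ for $t\le1$, by Lemma \ref{flow}(ii). The gradient of the heat semigroup has norm $O(t^{-1/2})$ on $L^2$ and $O(t^{-3/4})$ from $L^1$ to $L^2$. By Duhamel's formula, $e(t)=\|S_ty-e^{t\mathcal L}y\|$ satisfies
\[
e(t)\le C\|y\|^2+C\int_0^t(t-t')^{-1/2}e(t')\,dt'.
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} proves (\ref{quad}).

Fix $\rho>0$ with $4C\rho<1-\mu$. Apply (\ref{shrink}) at $(a_*,b_*)$ and then Lemma \ref{flow}(i). We find $n$ such that $\|S_ny\|\le\rho$ for all $y\in X_0$ and all $(a,b)$ near $(a_*,b_*)$. The same bound holds at all later times. Fix such a pair with $ab>4\pi^2$, and choose $\gamma>0$ with $4C\gamma<\lambda-1$.

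Let $y\in X_0$ satisfy $\|y\|\le\rho$, and suppose that $z:=\|Py\|>0$ and $\|y-Py\|\le z$. Put $z'=\|PS_1y\|$. By (\ref{quad}),
\[
z'\ge\lambda z-2Cz^2,\qquad\|S_1y-PS_1y\|\le\mu z+2Cz^2.
\]
It follows that
\begin{equation}\label{cone}
\|S_1y-PS_1y\|<z',\qquad z'>z/2,\qquad\text{and}\quad z'\ge(\lambda-4C\gamma)z\ \text{ if }z\le2\gamma.
\end{equation}
In particular, $z\ge\gamma$ implies $z'>\gamma$. Thus the set
\[
A=\big\{y\in X:\ \|PS_ny\|>\max(\|S_ny-PS_ny\|,\gamma)\big\}
\]
is open, satisfies $S_1(\overline A\cap X_0)\subset A$, and has $0\notin\overline A$.

Let $\varphi\neq0$ be in the range of $P$. It is smooth and has mean zero. By Lemma \ref{steer}, a field of size $O(\varepsilon)$ leads $0$ to $\varepsilon\varphi$. For small $\varepsilon$, all the iterates $S_j(\varepsilon\varphi)$ have norm at most $\rho$: this holds by continuity for $j\le n$, and by the choice of $n$ for $j\geq n$. By (\ref{cone}), the numbers $\|PS_j(\varepsilon\varphi)\|$ grow geometrically until they exceed $\gamma$, and they stay above $\gamma$ afterwards. Hence $S_j(\varepsilon\varphi)\in A$ for large $j$. Lemma \ref{key} shows that $0$ is negligible. \qed

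\medskip
\noindent{\bf Proof of Theorem \ref{balanced}}. Suppose that $e$ is not a critical value, and let $A_e=\{\Psi<e\}$. By Lemma \ref{gradient}(i), every $y\in X_m$ with $\Psi(y)\le e$ satisfies $\Psi(S_1y)<e$. Hence $S_1(\overline{A_e}\cap X_m)\subset A_e$.

Let $y\in\Sigma$. If $\Psi(S_1y)<\Psi(y)$, Lemma \ref{waves}(i) allows us to choose a noncritical $e$ strictly between these two numbers. Lemma \ref{key}, with $A=A_e$, $G=0$ and $n=1$, would then make $y$ negligible. Therefore $\Psi(S_1y)=\Psi(y)$, and $S_1y$ is critical. By Proposition \ref{back}, every point of $\Sigma$ is critical.

Now let $w$ be as in Lemma \ref{gradient}(iii). Since there are finitely many critical values, we may choose $e<\Phi(w)=\Psi(w)$ so that $[e,\Phi(w))$ contains none of them. By Lemmas \ref{steer} and \ref{gradient}(iii), there are arbitrarily small fields $G$ with $\Phi(S_1^Gw)<\Phi(w)$. For each of them, $\Psi(S_n^Gw)$ converges to a critical value below $\Phi(w)$, and hence below $e$. So $S_n^Gw\in A_e$ for large $n$, and $w$ is negligible by Lemma \ref{key}. This proves (i).

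Under the assumptions of (ii), part (i) and Lemma \ref{waves}(ii) show that $\Sigma$ is contained in the circle of rotations of $w_*$. By uniqueness, $\pi_N$ is invariant under the rotations of the ring. Every limit law of $w(\eta)$ is therefore invariant under $\T$ and carried by this circle. The uniform law is the only such law. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{strong}}. Both components of $w^\infty$ take the values $\pm1$. Hence
\[
\Delta(w)=\min_z\Big(2-\int w(x)\cdot w^\infty(x-z)\,dx\Big),
\]
and $U=\{\Delta<\delta\}$ is open in $X$. By Lemma \ref{waves}(iii), we may choose $\beta_0$ so that, for $a,b\ge\beta_0$, all $1$-waves lie in $U$ and $ab(1-m^2)>4\pi^2$.

Suppose that the conclusion fails for some such $a,b$. Then there are sizes $N_j\uparrow\infty$, and parameters and fillings within $1/j$ of $(a,b,m,m)$, for which $\pi_{N_j}(w(\eta)\notin U)>e^{-N_j/j}$. This is a sequence of the form (\ref{seq}) with $c=m$. Theorem \ref{balanced}(i) gives $\Sigma\subset U$, which contradicts (\ref{conc}). \qed

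\section{Applications}

We first check that the chains covered by Theorem \ref{balanced} are indeed irreversible when $a\ne b$.

\begin{exmp}\rm
Consider the following cycle of values of $(\tau_{i-1},\sigma_i,\tau_i,\sigma_{i+1})$:
\[
(-,-,+,+)\to(-,+,+,-)\to(+,+,-,-)\to(+,-,-,+)\to(-,-,+,+).
\]
The product of the rates along the cycle, divided by the product along the reversed cycle, is
\[
\Big(\frac{1+a/N}{1-a/N}\Big)^2\,\frac{1-b(1-c)/N}{1+b(1-c)/N}\cdot\frac{1-b(1+c)/N}{1+b(1+c)/N}=1+\frac{4(a-b)}N+O(N^{-2}).
\]
For $a\ne b$ and large $N$, Kolmogorov's criterion fails. The failure is local, so it cannot be removed by cutting the ring.
\end{exmp}

The next result shows that the transition at $c=m=0$ is continuous with exponent $1/2$. It also shows that the ordered state depends on $a$ and $b$ separately, whereas the critical point depends only on their product.

\begin{cor}
Let $c=m=0$ and $ab>4\pi^2$, and write $w_*=(u_*,v_*)$. Then $\chi(u_*)^b\chi(v_*)^a$ is constant on $\T$. If $a/b$ is fixed and $t=\sqrt{ab}/(2\pi)-1\downarrow0$, then
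\[
\max u_*^2=\frac{8a}{a+b}\,t+O(t^2),\qquad\max v_*^2=\frac{8b}{a+b}\,t+O(t^2).
\]
\end{cor}
\begin{proof}
In the notation of Lemma \ref{waves}, $\chi(u_*)=e^{-r_1^2}$ and $\chi(v_*)=e^{-r_2^2}$. The product in the statement therefore equals $e^{-\rho^2}$. By (\ref{omega0}), $1/\omega_0(r)=1+r^2/4+O(r^4)$, and (\ref{period}) becomes
\[
\mathcal T(\rho)=\frac{2\pi}{\sqrt{ab}}\Big(1+\frac{\rho^2}8\Big(\frac1a+\frac1b\Big)+O(\rho^4)\Big).
\]
Solving $\mathcal T(\rho)=1$ gives $\rho^2=8abt/(a+b)+O(t^2)$. It remains to use $\max u_*^2=1-e^{-\rho^2/b}$ and $\max v_*^2=1-e^{-\rho^2/a}$.
\end{proof}

Finally, the domains become pure in the limit when the asymmetries are slightly larger than $1/N$.

\begin{cor}
Let $a_0,b_0>0$ and $m_N\to m\in(-1,1)$. There is a sequence $\beta_N\to\infty$ such that, for the model with parameters $(\beta_Na_0,\beta_Nb_0,m_N)$ and filling $m_N$, we have $\Delta(w(\eta))\to0$ in probability under $\pi_N$.
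\end{cor}
\begin{proof}
By Theorem \ref{strong}, for each $j$ there are $\beta^{(j)}\ge j$ and $N_j$ such that the model with parameters $(\beta^{(j)}a_0,\beta^{(j)}b_0,m_N)$ satisfies $\pi_N(\Delta\ge1/j)\le1/j$ for all $N\ge N_j$. Take the $N_j$ increasing, and put $\beta_N=\beta^{(j)}$ for $N_j\le N<N_{j+1}$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{flow} and Proposition \ref{hydro}. The probabilistic part follows the superexponential method of Kipnis, Olla and Varadhan \cite{KOV}; see also \cite{KL}. Since we need it for two coupled species, we include the details.

\medskip
\noindent{\bf Proof of Lemma \ref{flow}}. Let $H_t=\operatorname{diag}(e^{tD\partial_x^2},e^{tE\partial_x^2})$. Taking Fourier coefficients shows that a path in $X$ solves (\ref{pde}) if and only if
\begin{equation}\label{mild}
w_t=H_ty+\int_0^t\partial_xH_{t-t'}f(t',\cdot,w_{t'})\,dt'.
\end{equation}
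Here $f=\big(D(av+G_1)\chi(u),\,-E(b(u-c)-G_2)\chi(v)\big)$ is bounded and Lipschitz in $w\in[-1,1]^2$.

For smooth $y$ there is a local classical solution. Given the other component, each equation has the constant solutions $\pm1$. The comparison principle therefore keeps the solution in $X$, and the solution is global.

For two solutions with data $y,\tilde y$, formula (\ref{mild}) and the singular Gronwall inequality give, for $t\le T$,
\[
\|w_t-\tilde w_t\|_2\le\alpha(t)+C_T\int_0^t(t-t')^{-1/2}\alpha(t')\,dt',\qquad\alpha(t)=\|H_t(y-\tilde y)\|_2.
\]
If the two solutions have different parameters, a constant times the distance between the parameters is added to $\alpha$. This estimate gives uniqueness, existence for all $y\in X$ by approximation, and the Lipschitz bound in (ii). It also gives (i), because $\alpha$ is bounded and $\alpha(t)\to0$ for each $t>0$ when $\tilde y\to y$ weakly. Convergence as $t\to0$ and conservation of the means follow from (\ref{mild}).

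Let $G=0$. By (\ref{mild}), $w$ is H\"older continuous for $t>0$, and the usual parabolic bootstrap shows that it is smooth there. The function $z=1-u\ge0$ solves the linear equation
\[
\partial_tz=Dz_{xx}-D\,\partial_x\big[av(1+u)z\big],
\]
and $\int z=1-m>0$. By the strong maximum principle, $z>0$. The functions $1+u$ and $1\pm v$ are treated in the same way. \qed

\medskip
For $\varepsilon\in(0,\frac12)$ put $\ell=\lfloor\varepsilon N\rfloor$ and $\sigma_i^\pm=\ell^{-1}\sum_{j=0}^{\ell-1}\sigma_{i\pm j}$. Define $\tau_i^\pm$ similarly.

\begin{lemma}\label{replace}
Let $V(t,\eta)=\sum_ig_i(t,\eta)(\sigma_i-\sigma_i^\pm)$. Assume that $|g_i|\le1$ and that $g_i$ does not depend on the variables which occur in $\sigma_i^\pm$. Given $\delta$, $T$ and $G$, there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, all large $N$, all $\eta$ and all $t\le T$,
\[
\PP_\eta^G\Big(\Big|\int_0^tV(t',\eta_{t'})\,dt'\Big|\ge\delta N\Big)\le e^{-N}.
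\]
The same holds with $\tau$ in place of $\sigma$.
\end{lemma}
\begin{proof}
Let $\PP^{\rm sym}$ be the law of the chain with the constant rates $N^2D$ and $N^2E$. It is reversible for the uniform measure $\nu$ on all $4^N$ configurations.

Let $f$ be a probability density with respect to $\nu$. Let $f^j$ be its composition with the exchange $\sigma_j\leftrightarrow\sigma_{j+1}$, and put
\[
I_j=\int\big(\sqrt{f^j}-\sqrt f\big)^2d\nu,\qquad I=\sum_jI_j.
\]
If $|g|\le1$ and $g$ is invariant under this exchange, then
\[
\Big|\int(\sigma_{j+1}-\sigma_j)gf\,d\nu\Big|=\frac12\Big|\int(\sigma_{j+1}-\sigma_j)g(f-f^j)\,d\nu\Big|\le\int|f-f^j|\,d\nu\le2\sqrt{I_j}.
\]
The difference $\sigma_i-\sigma_i^\pm$ is a linear combination of the gradients inside its block, with coefficients in $[-1,1]$. Each bond lies in at most $\ell$ blocks. Hence $|\int Vf\,d\nu|\le2\ell\sqrt{NI}$, and for every real $\alpha$,
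\[
\alpha\int Vf\,d\nu-\frac{N^2D}2I\le\frac{2\alpha^2\varepsilon^2N}D.
\]
The Dirichlet form of $\sqrt f$ is at least $N^2DI/2$. So the last bound is an upper bound for the largest eigenvalue of the symmetric generator plus $\alpha V(t,\cdot)$.

By the Feynman--Kac inequality \cite[Appendix 1, Lemma 7.2]{KL}, $\EE^{\rm sym}_\nu\exp\{\alpha\int_0^tV\}$ is at most the exponential of the time integral of this eigenvalue. Optimizing in $\alpha$, we obtain for the event $\Gamma$ in the statement
\[
\PP_\nu^{\rm sym}(\Gamma)\le2\exp\Big\{-\frac{D\delta^2N}{8\varepsilon^2T}\Big\}.
\]
The rates of $\PP^G$ and $\PP^{\rm sym}$ differ by factors $1+O(1/N)$. By (\ref{second}),
\[
\PP^G_\eta(\Gamma)^2\le e^{CN}\,\PP_\eta^{\rm sym}(\Gamma)\le e^{CN}4^N\,\PP^{\rm sym}_\nu(\Gamma),
\]
where $C$ does not depend on $\varepsilon$. This proves the lemma for $\sigma$. For $\tau$, replace $D$ by $E$.
\end{proof}

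\noindent{\bf Proof of Proposition \ref{hydro}}. Let $\varphi_1,\varphi_2,\dots$ be the real trigonometric basis. For $\varphi=\varphi_k$, Dynkin's formula and the identity $(\sigma_i-\sigma_{i+1})^2/2=1-\sigma_i\sigma_{i+1}$ give
\begin{equation}\label{dynkin}
\begin{aligned}
&\frac1N\sum_i\varphi(\tfrac iN)\big(\sigma_i(t)-\sigma_i(0)\big)=M_t+o(1)\\
&\qquad+D\int_0^t\frac1N\sum_i\Big[\varphi''(\tfrac iN)\sigma_i-\varphi'(\tfrac iN)(a\tau_i+G_1)(1-\sigma_i\sigma_{i+1})\Big]dt'.
\end{aligned}
\end{equation}
Here $M$ is a martingale, and $o(1)$ is uniform over $t\le T$ and over all trajectories. The same formula holds for $\tau$, with $E$ in place of $D$ and with the nonlinear term $-(b(\sigma_i-c)-G_2)(1-\tau_{i-1}\tau_i)$.

The jumps of $M$ are $O(N^{-2})$ and their total rate is $O(N^3)$. Thus $\exp\{\alpha NM_t-C\alpha^2Nt\}$ is a supermartingale for $|\alpha|\le1$, with $C=C(\varphi)$. By Doob's inequality, for each $\delta>0$ the probability of $\sup_{t\le T}|M_t|\ge\delta$ is exponentially small in $N$, uniformly in $\eta$.

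We apply Lemma \ref{replace} successively to $\sigma_i$, $\sigma_{i+1}$ and $\tau_i$. This replaces the nonlinear term in (\ref{dynkin}) by
\[
(a\tau_i^++G_1)(1-\sigma_i^-\sigma_{i+1}^+).
\]
The two $\sigma$-blocks are disjoint, so the hypothesis of the lemma holds at each step. The equation for $\tau$ is treated in the same way. The integrands are bounded, so a finite grid of times controls all $t\le T$. Consequently we can choose $\varepsilon_n\downarrow0$ such that the following event has probability at least $1-e^{-N/2}$ for large $N$: in both equations, for all $k\le n$ and $t\le T$, the error made by the replacement at scale $\varepsilon_n$ is at most $1/n$.

Let $\Gamma_j$ be the event that this holds for all $n\le j$, and that the martingales of $\varphi_1,\dots,\varphi_j$ in both equations stay within $1/j$ on $[0,T]$. For each $j$ there is $\kappa_j>0$ such that $\PP_\eta^G(\Gamma_j^c)\le e^{-\kappa_jN}$ for large $N$, uniformly in $\eta$. It suffices to show that, for some $j$ and all large $N$, every trajectory in $\Gamma_j$ whose profile starts in $B$ has its profile in $O$ at time $T$.

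Suppose the contrary. Then there are sizes $N_j\to\infty$ and trajectories in $\Gamma_j$ whose profiles start in $B$ and end outside $O$. By (\ref{dynkin}), each Fourier coefficient of these profiles is a Lipschitz function of time, with constant independent of $j$, up to an error tending to zero. Along a subsequence they therefore converge, uniformly on $[0,T]$, to a continuous path $w_t$ in $X$ with $w_0\in B$ and $w_T\notin O$.

For fixed $n$, the block averages converge boundedly to the one-sided averages of $w_t$ over intervals of length $\varepsilon_n$. Hence $w$ satisfies (\ref{pde}), tested against $\varphi_1,\dots,\varphi_n$, up to an error $1/n$ and with these averages in the nonlinear terms. As $n\to\infty$, the averages converge to $w_t$ in $L^2$ for each $t$. So $w$ solves (\ref{pde}). By uniqueness, $w_T=S_T^Gw_0\in O$, which is a contradiction. \qed

\end{document}
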